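\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\CC{\mathbb{C}}
\def\ba{{\bar\alpha}}
\newcommand{\br}[2]{\langle #1\,#2\rangle}

\title{Wilson networks of arbitrary topology and global conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the relation between gravitational Wilson line networks and global conformal blocks from the comb channel to every trivalent graph, with $g$ loops, $n$ endpoints and complex weights. A network carrying infinite-dimensional $sl(2)$ modules is defined by a convergent sum and identified with the genus-$g$ block. We prove that its Casimir equations have exactly $2^{3g-3+n}$ independent solutions and are regular outside an explicit set of degenerate configurations. As a result, every global block continues analytically over the whole Schottky space. Networks with bulk endpoints are shown to be exactly the boundary blocks of larger graphs: an $n$-point tree gives a $2n$-point block in AdS$_2$, for any spins, and a block of genus $n-1$ in AdS$_3$. In the presence of loops, finite-dimensional modules are in general not reached by continuation in the weights. We find the formula of Weyl type, with $2^g$ terms, which replaces this continuation.
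\end{abstract}

\tableofcontents

\section{Introduction}

Wilson lines of a flat gravitational connection, joined by intertwiners, compute global conformal blocks when their endpoints approach the boundary of AdS \cite{Bhatta,Besken}. Alkalaev, Kanoda and Khiteev \cite{AKK} carried out this calculation for any number $n$ of endpoints. They showed that the matrix element of a comb-shaped network in AdS$_2$, called the AdS vertex function, tends to the comb block of Rosenhaus \cite{Rosenhaus}. Their calculation uses finite-dimensional modules and a continuation in the weights. Other channels, higher genus, cap states with spin, and multipoint networks in the bulk of AdS$_3$ were left open.

The scalar comb network was later evaluated in the bulk of AdS$_2$, as an HKLL integral and as a $(5n-9)$-fold series \cite{AK}. It now serves as a basis for expanding AdS$_2$ Feynman diagrams \cite{AK3,AK4,Khiteev}. Networks on the solid torus were studied in \cite{Kraus,AB}, and a line with two bulk endpoints in AdS$_3$ in \cite{Castro}. On the CFT side, power series are known for all channels on the sphere \cite{FMS}, for the torus necklace \cite{AM}, and, in plumbing coordinates, for any genus \cite{CCY}; see also \cite{GH}.

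These series describe a block near one degeneration point, and less is known away from it. For genus-two blocks in general dimension, the authors of \cite{BLOS} expect, without proof, that the block and its seven shadows exhaust the solutions of the Casimir equations. Virasoro blocks have recently been constructed on all of Teichm\"uller space \cite{BGKRX}, for $c>25$ and almost all weights in the Liouville spectrum. That range excludes the global limit, in which the weights stay fixed as $c\to\infty$.

In this paper we treat an arbitrary trivalent graph with $g$ loops and $n$ legs. The results are the following.
\begin{enumerate}
\item The network is defined directly for infinite-dimensional modules and equals the genus-$g$ global block (Propositions \ref{p:def} and \ref{p:series}).
\item Its Casimir system has rank $2^{3g-3+n}$, the shadow blocks form a basis for generic weights, and the block continues along every path in Schottky space (Proposition \ref{p:cont}). This includes the $sl(2)$ case of the expectation of \cite{BLOS}.
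\item Bulk vertex functions are boundary blocks of larger graphs (Propositions \ref{p:ads2} and \ref{p:ads3}). For trees in AdS$_2$ this gives a $(3n-5)$-fold series in any channel and for any spins.
\item A finite-dimensional network is an explicit alternating sum of limits of $2^g$ blocks (Proposition \ref{p:weyl}).
\end{enumerate}

Several ingredients come from earlier work. The series in Proposition \ref{p:series} is, up to the choice of local coordinates, that of \cite{CCY}, and we do not claim it as new. Casimir equations for networks appear in \cite{Kraus}, and their integrable structure is discussed in \cite{Gaudin,RS,Melt}. Locating singularities through nilpotent covectors is an idea from the theory of the Hitchin system \cite{Laumon}. For the theta graph a closely related system of rank eight occurs in \cite{IZ}. Proposition \ref{p:ads2} rests on the observation that an OPE block in one dimension is a bulk field \cite{Czech,deBoer}, and Proposition \ref{p:ads3} extends the two-point result of \cite{Castro}. At genus one, Weyl formulas for traces of intertwiners are known \cite{EV}.

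Section \ref{s:net} defines the networks, and Section \ref{s:series} evaluates them near a degeneration point. Section \ref{s:cont} analyzes the Casimir equations. Bulk endpoints are the subject of Section \ref{s:bulk}, and finite-dimensional modules of Section \ref{s:fin}. Section \ref{s:concl} gives a summary. Appendix \ref{a:calc} contains two calculations, and Appendix \ref{a:ex} works out examples of genus one and two.

\section{Wilson line networks}
\label{s:net}

\subsection{Graphs and flat connections}

Let $\Gamma$ be a connected graph with $V\geq1$ trivalent vertices, $E$ inner edges and $n\geq 0$ legs. Multiple edges and self-loops are allowed. If $g=E-V+1$ is the number of loops, then
\be
\label{count}
3V=2E+n\,,\qquad E=3g-3+n\,.
\ee
Each vertex has three half-edges. The two halves of an inner edge $e$ are denoted $\alpha$ and $\ba$.

Our generators and weights are related to those of \cite{AKK} by $L_{\pm1}=J_{\mp1}$, $L_0=-J_0$ and $h=-j$. In AdS$_2$ with metric $e^{2\rho}dz^2+d\rho^2$, the Wilson line from $x=(\rho,z)$ to the origin is
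\be
\label{W}
W[x,0]=e^{zL_{-1}}e^{-\rho L_0}\,.
\ee
We allow any flat $SL(2,\CC)$ connection which has the AdS form near each endpoint. This covers quotients of AdS$_2$ and chiral halves of AdS$_3$ handlebodies. An inner edge then carries a matrix $U_\alpha=U_\ba^{-1}\in SL(2,\CC)$, the transport from the vertex of $\ba$ to the vertex of $\alpha$. The leg $i$ carries $U_iW[x_i,0]$ with a constant matrix $U_i$, and we set $\lambda_i=U_i(1,z_i)^T$. A \emph{configuration} is a point
\be
(U,\lambda)\in\cX=SL(2,\CC)^E\times(\CC^2\setminus0)^n\,.
\ee
The gauge group acts on $\cX$ with one factor $SL(2,\CC)$ for each vertex.

\subsection{Modules and intertwiners}

The Verma module of weight $h\in\CC$ has the basis $L_{-1}^m|h\rangle$ with Gram matrix $m!(2h)_m$. We call $h$ \emph{regular} if $2h\notin\{0,-1,-2,\dots\}$.

For spinors $\xi,\xi'\in\CC^2$ let $\br{\xi}{\xi'}=\det(\xi,\xi')$, and let $[\xi]$ be the corresponding point of $\mathbb{CP}^1$. Fix a basis $(A,B)$ of $\CC^2$. A function $\varphi(\xi)$ which is holomorphic near $A$ and homogeneous of degree $-2h$ is a linear functional on the module,
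\be
\label{functional}
L_{-1}^m|h\rangle\;\mapsto\;\partial_x^m\varphi(A+xB)\big|_{x=0}\,,
\ee
and Wilson lines act on its argument. The 3-valent intertwiner is the invariant function
\be
\label{T}
T(\xi_1,\xi_2,\xi_3)=\br{\xi_1}{\xi_2}^{-\gamma_3}\br{\xi_1}{\xi_3}^{-\gamma_2}\br{\xi_2}{\xi_3}^{-\gamma_1}\,,\qquad \gamma_c=h_a+h_b-h_c\,,
\ee
where $\{a,b,c\}=\{1,2,3\}$. The sign $\doteq$ will mean equality up to a non-zero constant which comes from the branches of complex powers.

\subsection{Network functions and AdS vertex functions}

A \emph{frame} assigns a basis $(A_\alpha,B_\alpha)$ to each inner half-edge, so that $A_\alpha=U_\alpha B_\ba$ and $B_\alpha=U_\alpha A_\ba$. It is a choice of ladder basis on every edge. In the intertwiner at a vertex $v$, put $\xi_\alpha=A_\alpha+x_\alpha B_\alpha$ on inner half-edges and $\xi=\lambda_i$ on legs. Let $T_v(m)$ be the coefficient of $\prod x_\alpha^{m_\alpha}$. Contraction along the edges gives the \emph{network function}
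\be
\label{Phi}
\Phi_\Gamma(U,\lambda)=\sum_{\{m_e\geq0\}}\;\prod_e \br{A_\alpha}{B_\alpha}^{2h_e}\frac{m_e!}{(2h_e)_{m_e}}\;\prod_vT_v(m)\,,
\ee
where $m_\alpha=m_\ba=m_e$.

In a finite-dimensional module, $h=-j$, the level is restricted to $m\leq2j$, and $m!/(2h)_m=(-1)^m/\binom{2j}{m}$ is the invariant metric. The sum is then the usual network. The $3j$ symbols of \cite{AKK} differ from \eqref{T} only by the structure constants $C_{j_1j_2j_3}$ found there, which we omit.

For infinite sums the choice of frame matters. We call a frame \emph{separating} if there are radii $r_\alpha>0$ such that:
\begin{itemize}
\item $r_\alpha r_\ba>1$ on each inner edge;
\item at each vertex, the discs $\{[A_\alpha+xB_\alpha]:|x|\leq r_\alpha\}$ and the points $[\lambda_i]$ are pairwise disjoint.
\end{itemize}

\begin{prop}
\label{p:def}
Let the inner weights be regular. In a separating frame the series \eqref{Phi} converges absolutely, and locally uniformly in the configuration, the frame and the weights. Its sum is locally independent of the frame. Up to branch constants, all separating frames give branches of one analytic function. This function satisfies
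\be
\label{system}
\mathcal G_v\,\Phi=0\,,\qquad(\lambda_i\cdot\partial_{\lambda_i}+2h_i)\,\Phi=0\,,\qquad\big(\mathcal C_e-h_e(h_e-1)\big)\Phi=0\,.
\ee
Here $\mathcal G_v$ stands for the three gauge generators at $v$, and $\mathcal C_e$ is the Casimir operator acting on $U_e$.
\end{prop}

\paragraph{Convergence.} The brackets in \eqref{T} do not vanish on the closed polydisc $|x_\alpha|\leq r_\alpha$. Cauchy's estimate gives $|T_v(m)|\leq{\rm const}\prod r_\alpha^{-m_\alpha}$. Since $m!/(2h)_m$ grows at most as a power of $m$, the series converges geometrically. The estimates persist under small changes of all the data.

\paragraph{Frame independence.} Fix an edge with basis $(A,B)$ and weight $h$, and sum over the other edges. The result is a function $G(\xi,\xi')$, homogeneous of degree $-2h$ in each argument. Let $G_{m,m'}$ be the coefficient of $x^my^{m'}$ in $G(A+xB,B+yA)$. Then
\be
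\Phi_\Gamma=\br{A}{B}^{2h}\sum_mc_m\,G_{m,m}\,,\qquad c_m=\frac{m!}{(2h)_m}\,.
\ee
Each term is invariant under rescalings of $A$ and $B$. Under $\delta A=B$, homogeneity gives
\be
\delta G_{m,m}=(m+1)\,G_{m+1,m}-(2h+m-1)\,G_{m,m-1}\,.
\ee
The variation of the sum telescopes to zero, because $(m+1)c_m=(2h+m)c_{m+1}$. The same holds for $\delta B=A$. These variations span all changes of the basis.

Next, a configuration with a frame is the same as a set of spinors $\lambda_i$ and bases obeying $\br{A_\alpha}{B_\alpha}=\br{B_\ba}{A_\ba}$. The data for which the three points $[A_\alpha]$, $[\lambda_i]$ at each vertex are distinct form a connected set. The scaling $B_\alpha\to tB_\alpha$ with $0<t\leq1$ preserves separation. For small $t$ it makes any given compact path in that set separating. Hence the separating data form a connected set, and they define a single analytic function.

\paragraph{Equations.} Homogeneity in $\lambda_i$ is evident. A gauge transformation of both the configuration and the frame preserves every term, so frame independence gives $\mathcal G_v\Phi=0$. Finally, vary $U_\alpha$ at fixed $(A_\alpha,B_\alpha)$. It enters through one argument $U_\alpha^{-1}(B_\alpha+yA_\alpha)$ of one intertwiner. On functions of a spinor of degree $-2h$ the Casimir operator equals $h(h-1)$, which gives the last equation term by term. $\square$

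\medskip
Now attach cap states $a_i(L_{-1})|h_i\rangle$ to the endpoints, where $a_i$ are power series. By \eqref{W} and \eqref{functional}, the \emph{AdS vertex function} is
\be
\label{V}
\cV_\Gamma({\bf x})=\prod_{i=1}^ne^{-\rho_ih_i}\,a_i\big(e^{-\rho_i}\partial_{z_i}\big)\;\Phi_\Gamma\,.
\ee
We study $\Phi_\Gamma$ first and return to the cap states in Section \ref{s:bulk}.

\section{Graph function and conformal blocks}
\label{s:series}

Label the half-edges at each vertex by $1,2,3$ in any way, and define
\be
\sigma(1)=\sigma(2)=3\,,\quad\sigma(3)=1\,;\qquad\tau(1)=\tau(3)=2\,,\quad\tau(2)=1\,.
\ee
A \emph{marking} assigns a spinor $p_\alpha$ to every half-edge. We require that $p_\alpha=\lambda_i$ on legs, that $[p_\alpha]=[U_\alpha p_{\sigma(\ba)}]$ on inner half-edges, and that the three points at each vertex are distinct. A marking defines the frame $A_\alpha=p_\alpha$, $B_\alpha=U_\alpha p_\ba$, in which $[B_\alpha]=[p_{\sigma(\alpha)}]$. With $p=p_{\tau(\alpha)}$ and $p'=U_\alpha p_{\tau(\ba)}$ we introduce
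\be
\label{q}
q_e=\frac{\br{p}{B_\alpha}\br{A_\alpha}{p'}}{\br{p}{A_\alpha}\br{B_\alpha}{p'}}\,,\qquad
\ell_\alpha=\frac{\br{p_{\sigma(\alpha)}}{p_{\tau(\alpha)}}}{\br{p_\alpha}{p_{\sigma(\alpha)}}\br{p_\alpha}{p_{\tau(\alpha)}}}\,.
\ee

\begin{prop}
\label{p:series}
Let the inner weights be regular. If all $|q_e|<1/4$, the frame of the marking is separating, and
\be
\label{block}
\Phi_\Gamma\doteq\prod_{i=1}^n\ell_i^{\,h_i}\prod_eq_e^{h_e}\;F_\Gamma(h|q)\,,\qquad
F_\Gamma(h|q)=\sum_{\{m_e\geq0\}}\prod_e\frac{m_e!\,q_e^{m_e}}{(2h_e)_{m_e}}\prod_vR_v(m_1,m_2,m_3)\,.
\ee
Here $m=0$ on legs, and
\be
\label{R}
R(m_1,m_2,m_3)=\frac{(\gamma_3+m_1-m_3)_{m_2}}{m_2!}\sum_{l=0}^{\min(m_1,m_3)}\frac{(\gamma_2)_l\,(\gamma_3)_{m_1-l}\,(\gamma_1)_{m_3-l}}{l!\,(m_1-l)!\,(m_3-l)!}\,.
\ee
\end{prop}
We call $F_\Gamma$ the \emph{graph function}.

\subsection{Derivation}

Let $X_\alpha$ be the M\"obius coordinate equal to $0,1,\infty$ at $[p_\alpha],[p_{\tau(\alpha)}],[p_{\sigma(\alpha)}]$. Then $x_\alpha=X_\alpha\br{A_\alpha}{p}/\br{p}{B_\alpha}$, and so $X_\alpha X_\ba=q_e\,x_\alpha x_\ba$. Substitution in \eqref{T} gives $T=T(p_1,p_2,p_3)f(X)$ with
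\be
\label{f}
f=Q_1^{-\gamma_1}Q_2^{-\gamma_2}Q_3^{-\gamma_3}\,,\qquad
\begin{array}{l}Q_1=1-X_3+X_2X_3\,,\\ Q_2=1-X_1X_3\,,\\ Q_3=1-X_1-X_2\,.\end{array}
\ee
The Taylor coefficients of $f$ are \eqref{R}, see Appendix \ref{a:R}. Passing from $x$ to $X$ produces the factor $q_e^{m_e}$ on each edge. The prefactor in \eqref{block} follows from $T(p_1,p_2,p_3)\doteq\prod_\alpha\ell_\alpha^{h_\alpha}$ and $\ell_\alpha\ell_\ba\br{A_\alpha}{B_\alpha}^2=-q_e$. Finally, choose $r<1/2$ with $r^2>|q_e|$ for all $e$. The $Q_a$ do not vanish for $|X_\alpha|\leq r$, and $r_\alpha r_\ba=r^2/|q_e|>1$. Thus the frame is separating. $\square$

\subsection{Relation to conformal blocks}
\label{s:rel}

Every $q\in(\CC^*)^E$ occurs. Indeed, take a sphere with three points for each vertex, and let $U_\alpha$ be a lift of the M\"obius map $X_\alpha X_\ba=q_e$. We call this the \emph{plumbing configuration}. The number $m_1!m_2!m_3!\,R$ is the three-point function of the descendants $L_{-1}^{m_a}|h_a\rangle$ in the coordinates $X_a$. In \eqref{block} these numbers are sewn with the inverse Gram matrices. This is the definition of the genus-$g$ global block in the channel $\Gamma$ \cite{CCY}.

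At a vertex with a leg labelled $3$ we have $R=(\gamma_3)_{m_1+m_2}/(m_1!m_2!)$. For the comb, label the legs $z_2,\dots,z_{n-1}$ by $3$ and the legs $z_1,z_n$ by $2$. Then
\be
q_k=\frac{z_{k,k+1}\,z_{k+2,k+3}}{z_{k,k+2}\,z_{k+1,k+3}}\,,\qquad z_{i,j}=z_i-z_j\,,
\ee
and $F_\Gamma$ is the comb function. This recovers the $n$-point formula of \cite{AKK}. In any tree, iterating $\alpha\to\sigma(\ba)$ leads to a leg. Hence all $[p_\alpha]$ are endpoints and all $q_e$ are their cross-ratios.

\section{Casimir equations and analytic continuation}
\label{s:cont}

Let $S$ be a connected subgraph of $\Gamma$, possibly with some legs. A \emph{flat line} over $S$ is a line in $\CC^2$ at each vertex of $S$ which is preserved by transport along the edges of $S$ and contains $\lambda_i$ for every leg of $S$. Let $\Sigma\subset\cX$ be the set of configurations for which at least one of the following holds:
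\begin{itemize}
\item[(a)] the holonomy around some simple cycle has trace $\pm2$;
\item[(b)] there is a flat line over a connected subgraph with $\#\text{loops}+\#\text{legs}=2$.
\end{itemize}
In case (b), either two endpoints collide, or an endpoint meets a fixed point of a holonomy, or two holonomies share a fixed point. The set $\Sigma$ is closed and algebraic, and it does not depend on the weights.

A configuration is of \emph{Schottky type} if two conditions hold. First, the holonomy maps $\pi_1(\Gamma)$ isomorphically onto a Schottky group in $PSL(2,\CC)$, which is trivial for $g=0$. Second, the points $[\lambda_i]$, transported to one vertex, lie in distinct orbits in the domain of discontinuity.

\begin{prop}
\label{p:cont}
\begin{itemize}
\item[(i)] For all complex weights, the system \eqref{system} has exactly $2^E$ independent holomorphic solutions near each point of $\cX\setminus\Sigma$. They continue along every path in $\cX\setminus\Sigma$. If $2h_e\notin\mathbb Z$ for all inner edges, a basis is given by the network functions with $h_e\to1-h_e$ on all possible subsets of inner edges.
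\item[(ii)] No configuration of Schottky type lies in $\Sigma$. Hence, for regular inner weights, the global block continues along every path of such configurations.
\item[(iii)] For regular inner weights, the graph function converges in every polydisc centred at $q=0$ whose plumbing configurations avoid $\Sigma$.
\end{itemize}
\end{prop}

The space of marked Schottky groups is connected, and every compact Riemann surface is uniformized by such a group \cite{Bers}. The continuation in (ii) therefore reaches every surface of genus $g$ with $n$ distinct punctures. For trees, (iii) says that only collisions of endpoints can limit convergence. A criterion of this kind is used for Virasoro blocks in \cite{CWYZ}.

\subsection{Characteristic covectors}

By \eqref{count}, the system \eqref{system} has $3V+n+E=3E+2n=\dim\cX$ equations. We show that outside $\Sigma$ their principal symbols have no common non-zero root.

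Represent a covector at $U_\alpha$ by a traceless matrix $P_\alpha$, whose value on $\delta U_\alpha=aU_\alpha$ is ${\rm tr}(P_\alpha a)$. Then $P_\ba=-U_\alpha^{-1}P_\alpha U_\alpha$. A covector at $\lambda_i$ is a row $\mu_i$, and we put $P_i=\lambda_i\mu_i$. The symbols of \eqref{system} vanish when
\be
\sum_{\alpha\text{ at }v}P_\alpha=0\,,\qquad\mu_i\lambda_i=0\,,\qquad{\rm tr}\,P_\alpha^2=0\,.
\ee
Thus every $P$ is nilpotent and has the form $P=\kappa\br{\kappa}{\cdot}$, with $\kappa\propto\lambda_i$ on legs. At a vertex,
\be
0={\rm tr}\,P_3^2=2\,{\rm tr}\,P_1P_2=-2\br{\kappa_1}{\kappa_2}^2\,,
\ee
and likewise for the other pairs. So the non-zero matrices at a vertex have a common image. There are either none or at least two of them.

Suppose the covector is non-zero. Let $S$ be a connected component of the set of edges and legs with $P\neq0$. The images of the $P$ form a flat line over $S$. If $S$ has $\#\text{loops}+\#\text{legs}\geq2$, it contains a subgraph as in (b). Otherwise $S$ is a simple cycle, since each of its vertices has valence at least two. In that case $P$ is transported unchanged around the cycle. The holonomy commutes with a non-zero nilpotent matrix, so its trace is $\pm2$. In both cases the configuration lies in $\Sigma$.

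\subsection{Reduction to a first-order system}

Fix a point of $\cX\setminus\Sigma$ and local coordinates there. At this point the symbols are $\dim\cX$ homogeneous polynomials in $\dim\cX$ variables $\zeta$, with no common root except zero. Such polynomials form a regular sequence \cite{Eisenbud}. Since $E$ of them are quadratic and the rest are linear, the quotient of $\CC[\zeta]$ by them has Hilbert series $(1+t)^E$. Choose a basis of $2^E$ monomials $\zeta^\mu$ in the quotient. It contains $1$, and all degrees are at most $E$.

Every monomial of degree $k\leq E+1$ is a combination of basis monomials of degree $k$ and multiples of the symbols. This is the surjectivity of a linear map. It therefore persists in a ball around the chosen point, with holomorphic coefficients. Now replace $\zeta$ by $\partial$ and use induction on $k$. On solutions of \eqref{system}, every derivative of order at most $E+1$ becomes a combination of the $\partial^\mu\Phi$. Hence the vector $Y=(\partial^\mu\Phi)$ obeys
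\be
\label{pfaff}
dY=\Omega\,Y\,,
\ee
where the matrix of one-forms $\Omega$ is holomorphic in the ball and polynomial in the weights.

A solution is thus fixed by the value of $Y$ at one point, and there are at most $2^E$ independent solutions. Given a germ of a solution at any point of the ball, integrate \eqref{pfaff} along straight segments from that point. This extends the germ holomorphically to the ball, and the extension solves \eqref{system} by the identity theorem. Covering a path by such balls proves the continuation in (i).

\subsection{Schottky configurations and the number of solutions}

A Schottky group is free and discrete. Its non-trivial elements are loxodromic, with fixed points in the limit set, and two elements with a common fixed point commute \cite{Maskit}. Loxodromy excludes (a). In (b), a flat line over two loops would make a free group of rank two abelian. One loop and one leg would put an endpoint in the limit set. Two legs would put two endpoints in one orbit. This proves (ii).

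Plumbing configurations with $0<|q_e|<1/4$ are of Schottky type. To see this, remove the discs $|X_\alpha|<|q_e|^{1/2}$ and glue the spheres along a spanning tree. One obtains a sphere with $n$ distinct points and $2g$ disjoint round holes. The remaining edges pair the holes, mapping the exterior of one onto the interior of the other. This is the classical Schottky construction. In particular $\Sigma\neq\cX$, so $\cX\setminus\Sigma$ is connected.

Let $2h_e\notin\mathbb Z$ for all $e$. The system is unchanged by $h_e\to1-h_e$, so Proposition \ref{p:def} provides $2^E$ solutions. By \eqref{block}, on plumbing configurations they are monomials in $q$ times series $1+O(q)$. The exponents are distinct modulo $\mathbb Z^E$, so the solutions are independent. By continuation, the rank is $2^E$ everywhere on $\cX\setminus\Sigma$.

For arbitrary weights, fix an initial vector and integrate \eqref{pfaff} along rays. The resulting $Y$ is holomorphic in the weights. For generic weights its first component solves \eqref{system}, and its other components are the derivatives $\partial^\mu$ of the first. Both properties extend to all weights by continuity. This completes (i).

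For (iii), the logarithms $\log q_e$ in the punctured polydisc range over a convex set. By (i), $F_\Gamma$ extends holomorphically to this set. It is $2\pi i$-periodic for small $q$, hence everywhere. So it has a Laurent expansion in the punctured polydisc, which must coincide with the power series \eqref{block}. $\square$

\section{Cap states and bulk endpoints}
\label{s:bulk}

\subsection{AdS$_2$ vertex functions with spin}

Rotations about the origin of AdS$_2$ are generated by $L_{-1}+L_1$. A cap state of spin $s$ obeys
\be
\label{cap}
(L_{-1}+L_1)|a\rangle=2is\,|a\rangle\,.
\ee
At $s=0$ this is the Ishibashi condition of \cite{NO,AKK}. For $|a\rangle=a(L_{-1})|h\rangle$ it reads $k\,a''+2h\,a'+k\,a=2is\,a$, where $a=a(k)$. The substitution $a=e^{-ik}M(2ik)$ turns it into Kummer's equation. For regular $h$ the only power series solution with $a(0)=1$ is
\be
\label{a}
a(k)=e^{-ik}\,{}_1F_1(h+s;2h\,|\,2ik)\,.
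\ee

Put $w=z+ie^{-\rho}$ and $\bar w=z-ie^{-\rho}$. Let $\widehat\Gamma$ be the graph obtained by ending each leg $i$ on a new vertex. The former leg becomes an inner edge with transport $U_i$. The new vertex has two legs, with spinors $(1,w_i)^T$, $(1,\bar w_i)^T$ and weights $s_i/2$, $-s_i/2$.

\begin{prop}
\label{p:ads2}
Let all weights of $\Gamma$ be regular, and let the boundary configuration have a separating frame. For large $\rho_i$ the vertex function \eqref{V} with the caps \eqref{a} converges, and
\be
\label{double}
\cV_\Gamma({\bf x})\doteq2^{-\sum_ih_i}\,\Phi_{\widehat\Gamma}(w_1,\bar w_1,\dots,w_n,\bar w_n)\,,\qquad
\lim_{\rho_i\to\infty}e^{\sum_i\rho_ih_i}\,\cV_\Gamma({\bf x})=\Phi_\Gamma\,.
\ee
\end{prop}

The function \eqref{a} is entire of exponential type, and $\Phi_\Gamma$ is holomorphic near $z_i$. Hence \eqref{V} converges absolutely for large $\rho_i$, which gives the limit. Consider one leg, choose the gauge $U_i=1$, and let $\varphi(u)$ be $\Phi_\Gamma$ as a function of the position of this endpoint. The exponential in \eqref{a} shifts $z$ to $\bar w$, so the cap acts as
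\be
\label{leg}
\varphi\;\mapsto\;e^{-\rho h}\sum_{m\geq0}\frac{(h+s)_m}{(2h)_m}\,(w-\bar w)^m\,\frac{\varphi^{(m)}(\bar w)}{m!}\,.
\ee
On the new inner edge of $\widehat\Gamma$ take $A=(1,\bar w)^T$ and $B=(0,1)^T$. The new intertwiner, evaluated at $B+yA$, is
\be
T\doteq(w-\bar w)^h\,\big(1-y(w-\bar w)\big)^{-h-s}\,.
\ee
Its contraction with $\varphi$ according to \eqref{Phi} is \eqref{leg}, with $(w-\bar w)^h\doteq2^he^{-\rho h}$ in place of $e^{-\rho h}$. Take the radius $\delta$ at the old vertex and $2/\delta$ at the new one. For small $\delta$ and $4e^{-\rho}<\delta$ the enlarged frame is separating. All sums may then be done in any order, and \eqref{double} follows. $\square$

\paragraph{Closed form.} Let $\Gamma$, with endpoints $\bar w_i$, have a marking with $|q_e|<1/4$. At each new vertex label the inner edge, $w_i$ and $\bar w_i$ by $1$, $2$ and $3$. The marking extends to $\widehat\Gamma$. Its frame differs from the one above only in the points $[B]$ of the new edges. For large $\rho_i$ these can be moved through separating frames. Proposition \ref{p:series} then gives
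\be
\label{bulkseries}
\begin{split}
\cV_\Gamma\doteq{}&\prod_i\Big(\frac{y_i}{2}\Big)^{h_i}\Big(\frac{b_i-\bar w_i}{b_i-w_i}\Big)^{s_i}\prod_eq_e^{h_e}\\
&\times\sum_{\{m_e,m_i\geq0\}}\prod_i\frac{(h_i+s_i)_{m_i}\,y_i^{m_i}}{(2h_i)_{m_i}}\prod_e\frac{m_e!\,q_e^{m_e}}{(2h_e)_{m_e}}\prod_{v\in\Gamma}R_v(m)\,.
\end{split}
\ee
Here $X_i$ is the M\"obius coordinate of the leg $i$, $y_i=X_i(w_i)$, and $b_i$ is the point where $X_i=\infty$.

For a tree, \eqref{bulkseries} is a series in $2n-3$ variables, the number of invariants of $n$ bulk points. It has $3n-5$ summations, counting those inside the $n-2$ factors $R_v$. At $s=0$ and ${\rm Re}\,h>0$, Euler's integral turns \eqref{leg} into an integral of $\varphi(u)$ from $\bar w$ to $w$ with the kernel $\big((u-\bar w)(w-u)\big)^{h-1}$. This is the HKLL integral of \cite{AK}. For the scalar comb, \eqref{bulkseries} thus represents, up to normalization, the same function as their $(5n-9)$-fold series.

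The $2n$ points $w_i,\bar w_i$ are distinct whenever the $n$ bulk points are distinct. By Proposition \ref{p:cont}, a tree vertex function therefore continues real-analytically along every path of distinct points in AdS$_2$.

\subsection{AdS$_3$ vertex functions}

In AdS$_3$ with metric $e^{2\rho}dzd\bar z+d\rho^2$, the network is a product of two chiral networks. Their graphs $\Gamma,\Gamma'$ and inner weights may differ, but they have the same $n\geq1$ legs of weights $h_i$. The scalar cap state \cite{NO,Castro} is
\be
\label{cap3}
|a\rangle=\sum_{m\geq0}\frac{(-1)^m}{m!\,(2h)_m}\,(L_{-1}\bar L_{-1})^m|h,h\rangle\,.
\ee
Let $\Gamma\#\Gamma'$ be the closed graph obtained by joining corresponding legs. The $i$-th new edge has weight $h_i$. Its transport from $\Gamma$ to $\Gamma'$ is $U_i'M(x_i)U_i^{-1}$, where
\be
M(x)=\begin{pmatrix}-ze^\rho&e^\rho\\-z\bar ze^\rho-e^{-\rho}&\bar ze^\rho\end{pmatrix}\in SL(2,\CC)\,.
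\ee

\begin{prop}
\label{p:ads3}
Let all weights be regular, and let both boundary configurations have separating frames. For large $\rho_i$ the AdS$_3$ vertex function converges, and
\be
\cV_{\Gamma,\Gamma'}({\bf x})\doteq\Phi_{\Gamma\#\Gamma'}\,.
\ee
It is a chiral global block of genus $g+g'+n-1$ without punctures.
\end{prop}

Again consider one leg, with $U_i=U_i'=1$. The cap \eqref{cap3}, moved to $x$ by the two Wilson lines, acts as
\be
\label{leg3}
\varphi(u)\,\psi(\bar u)\;\mapsto\;e^{-2\rho h}\sum_{m\geq0}\frac{(-e^{-2\rho})^m}{m!\,(2h)_m}\,\varphi^{(m)}(z)\,\psi^{(m)}(\bar z)\,.
\ee
Take $A=(1,z)^T$ and $B=(0,1)^T$ on the new edge. Then $M(B+yA)=e^\rho(1,\bar z-ye^{-2\rho})^T$, so the contraction \eqref{Phi} along this edge is \eqref{leg3}. The radii $\delta$ and $\delta e^{2\rho}$ give discs of radius $\delta$ around $z$ and $\bar z$. The frame is separating if $\delta$ is small and $\delta e^\rho>1$. $\square$

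\medskip
Direct multiplication gives
\be
\label{dist}
{\rm tr}\,M(x_i)M(x_j)^{-1}=e^{\rho_i+\rho_j}|z_i-z_j|^2+2\cosh(\rho_i-\rho_j)=2\cosh d_{ij}\,,
\ee
where $d_{ij}$ is the geodesic distance. For two trees the genus is $n-1$, and the $3n-6$ moduli match the invariants of $n$ points in AdS$_3$.

\section{Finite-dimensional modules}
\label{s:fin}

Assign $j\in\mathbb N_0/2$ to all edges and legs, with $k_c=j_a+j_b-j_c\in\mathbb N_0$ at every vertex. Put $N_e=2j_e+1$ and $J_v=j_1+j_2+j_3$. The finite-dimensional network is \eqref{block} at $h=-j$, with the sum restricted to $m_e\leq2j_e$. We denote this polynomial by $F^{\rm fin}_\Gamma(q)$.

We approach these weights along a line
\be
h(\epsilon)=-j+\epsilon\eta\,,\qquad\eta_e\neq0\ \text{on inner edges}\,.
\ee
A \emph{loop system} $C$ is a union of $|C|\geq0$ disjoint simple cycles. Loop systems correspond to the elements of $H_1(\Gamma,\mathbb Z_2)$, so there are $2^g$ of them. Let $h^C$ be obtained from $h$ by $h_e\to1-h_e$ on $C$. At a vertex of $C$, let $a,b$ be the half-edges in $C$ and $c$ the third one. Define
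\be
\label{omega}
\omega_C=\prod_{e\in C}\frac{(-1)^{2j_e}\,q_e^{N_e}}{2\eta_e\,(2j_e)!\,(2j_e+1)!}\;\prod_{v\in C}(\eta_a+\eta_b-\eta_c)\,\varkappa_v\,,
\ee
\be
\label{kappa}
\varkappa_v=k_c!\,(J_v+1)!\times\begin{cases}(-1)^{k_3+1},&c=1\,,\\(-1)^{J_v},&c=2\,,\\(-1)^{k_3},&c=3\,.\end{cases}
\ee

\begin{prop}
\label{p:weyl}
For $|q_e|<1/4$ all the limits below exist, and
\be
\label{weyl}
F^{\rm fin}_\Gamma(q)=\sum_C(-1)^{|C|}\,\omega_C\,\lim_{\epsilon\to0}F_\Gamma\big(h^C(\epsilon)\,|\,q\big)\,.
\ee
\end{prop}

For a tree only $C=\varnothing$ is present. This justifies, in every channel, the passage between the two types of modules used in \cite{AKK}. With loops the individual limits depend on the direction $\eta$, while the sum does not.

\subsection{Counting poles and zeros}

Fix a loop system $D$ and consider one term of $F_\Gamma(h^D(\epsilon)|q)$. Call an inner edge outside $D$ \emph{high} if $m_e\geq N_e$. Only high edges are singular. Each gives a simple pole,
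\be
\label{pole}
\frac{(N+m)!}{(2h)_{N+m}}=\frac{(-1)^{2j}\,(N+m)!}{2\epsilon\eta\,(2j)!\;m!}+O(1)\,.
\ee

Let $d_v$ be the number of high half-edges at $v$. For $v\notin D$ put $\theta_c=\eta_a+\eta_b-\eta_c$. Then \eqref{f} becomes
\be
\label{fexp}
f=f_0\Big(1-\epsilon\sum_c\theta_c\log Q_c\Big)+O(\epsilon^2)\,,\qquad f_0=\prod_cQ_c^{k_c}\,.
\ee
The polynomial $f_0$ has degree at most $2j_a$ in $X_a$, and $Q_c$ does not depend on $X_c$. Hence $R_v=O(\epsilon)$ if $d_v=1,2$, and $R_v=O(\epsilon^2)$ if $d_v=3$.

For $v\in D$ only the third half-edge $c$ can be high. At $\epsilon=0$ the dependence of $f$ on $X_c$ is through $Q_a^{k_b}Q_b^{k_a}$, which has degree at most $2j_c$. Again $R_v=O(\epsilon)$ if $d_v=1$.

The number of high edges is $\sum_vd_v/2$. So the order of the term in $\epsilon$ is at least
\be
\sum_v\Big(\Big\lceil\frac{d_v}{2}\Big\rceil-\frac{d_v}{2}\Big)\geq0\,.
\ee
Every term is therefore holomorphic at $\epsilon=0$. It can survive there only if all $d_v$ are even, that is, if the high edges form a loop system $C$ disjoint from $D$. By Propositions \ref{p:def} and \ref{p:series}, the series converges uniformly on a small circle around $\epsilon=0$. By the maximum principle it converges uniformly inside. Thus the limit exists and may be taken term by term.

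\subsection{Summing the surviving terms}

In Appendix \ref{a:der} we show that at a vertex of $C$
\be
\label{der}
\partial_a^{N_a}\partial_b^{N_b}f=\epsilon\,\theta_c\,\varkappa_v\,\tilde f+O(\epsilon^2)\,,
\ee
where $\partial_a=\partial/\partial X_a$, and $\tilde f$ is \eqref{f} with weights $(h_a,h_b,h_c)=(j_a+1,j_b+1,-j_c)$. Write the level of a high edge as $N+m$. By \eqref{der}, each $R_v$ on $C$ is replaced by a Taylor coefficient of $\epsilon\theta_c\varkappa_v\tilde f$, with a factor $m!/(N+m)!$ for each high half-edge. Two such factors combine with \eqref{pole} into
\be
\frac{(-1)^{2j}}{2\epsilon\eta\,(2j)!\,(2j+1)!}\;\frac{m!}{(2j+2)_m}\,.
\ee
The last ratio is the edge factor for the weight $j+1$. The powers of $\epsilon$ cancel, because $C$ has as many vertices as edges.

For a loop system $K$, let $F^K$ be the graph function with weights $j_e+1$ on $K$ and finite-dimensional modules elsewhere. We have found that
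\be
\label{limit}
\lim_{\epsilon\to0}F_\Gamma\big(h^D(\epsilon)\,|\,q\big)=\sum_{C:\;C\cap D=\varnothing}\omega_C\,F^{C\cup D}\,.
\ee
Multiply by $(-1)^{|D|}\omega_D$, sum over $D$, and use $\omega_C\,\omega_D=\omega_{C\cup D}$. The coefficient of $\omega_KF^K$ is the sum of $(-1)^{|D|}$ over all subsets $D$ of the cycles of $K$. It vanishes unless $K=\varnothing$. Since $F^\varnothing=F_\Gamma^{\rm fin}$, this proves \eqref{weyl}. $\square$

\section{Conclusion}
\label{s:concl}

We have established the Wilson network/conformal block correspondence for all trivalent graphs. Beyond the identification itself, we obtained:
\begin{itemize}
\item the rank $2^{3g-3+n}$ of the Casimir system, an explicit set containing its singularities, and the continuation of every global block over Schottky space;
\item exact expressions for bulk vertex functions in AdS$_2$ and AdS$_3$ as boundary blocks of larger graphs;
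\item the formula \eqref{weyl}, which relates finite- and infinite-dimensional networks at any genus.
\end{itemize}

Several questions remain. We have not shown that each component of $\Sigma$ is an actual singularity of a given block, and we have not computed the monodromy around it. Spinning endpoints were treated only in AdS$_2$. It would also be useful to know whether the networks \eqref{bulkseries} in general channels shorten the expansions of tree Feynman diagrams found in \cite{AK3,AK4,Khiteev}.

\appendix

\section{Detailed calculations}
\label{a:calc}

\subsection{Vertex coefficients}
\label{a:R}

With $u=1-X_2$ the function \eqref{f} reads
\be
f=u^{-\gamma_3}\,(1-X_1/u)^{-\gamma_3}\,(1-X_1X_3)^{-\gamma_2}\,(1-uX_3)^{-\gamma_1}\,.
\ee
Expand the last three factors by the binomial theorem. The coefficient of $X_1^{m_1}X_3^{m_3}$ is $u^{-\gamma_3-m_1+m_3}$ times the sum over $l$ in \eqref{R}. Expanding this power of $u$ in $X_2$ gives the first factor of \eqref{R}.

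\subsection{Derivatives at degenerate weights}
\label{a:der}

Let $P,Q$ be linear functions of one variable, and let $\mu+\nu=N-1$. Leibniz's rule gives the classical identity
\be
\label{bol}
\partial^N(P^\mu Q^\nu)=(-\mu)_N\,(PQ'-P'Q)^N\,P^{\mu-N}Q^{\nu-N}\,.
\ee
Indeed, in the term with $k$ derivatives on $P$, the two falling factorials multiply to $(-1)^k(-\mu)_N$. Take $(P,Q)=(Q_3,Q_2)$ for $\partial_1$, $(Q_3,Q_1)$ for $\partial_2$, and $(Q_1,Q_2)$ for $\partial_3$. Then $PQ'-P'Q$ equals $Q_1$, $Q_2$ and $Q_3$, respectively. So if $h_a=-j_a$ and the other two weights are arbitrary,
\be
\label{one}
\partial_a^{N_a}f=(\beta_a)_{N_a}\,f\big|_{h_a\to j_a+1}\,,\qquad\beta_1=\beta_2=\gamma_3\,,\quad\beta_3=\gamma_1\,.
\ee

By \eqref{fexp}, $\partial_a^{N_a}\partial_b^{N_b}f$ vanishes at $\epsilon=0$, and its linear term depends on $\eta$ only through the factor $\theta_c$. We may therefore compute it for $\eta_a=\eta_b=0$ and $\eta_c=-1$, where $\theta_c=1$. In this direction \eqref{one} applies twice, first to the smaller index. Up to $O(\epsilon^2)$ the resulting constants are
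\be
\begin{array}{ll}
c=3:&(\epsilon-k_3)_{N_1+N_2}=\epsilon\,(-1)^{k_3}\,k_3!\,(J+1)!\,,\\[2mm]
c=2:&(-\epsilon-k_3)_{N_1}\,(-\epsilon-k_1-N_1)_{N_3}=\epsilon\,(-1)^{J}\,k_2!\,(J+1)!\,,\\[2mm]
c=1:&(-\epsilon-k_3)_{N_2}\,(\epsilon+k_3+1)_{N_3}=\epsilon\,(-1)^{k_3+1}\,k_1!\,(J+1)!\,.
\end{array}
\ee
We used $(\epsilon-k)_N=\epsilon(-1)^kk!\,(N-k-1)!+O(\epsilon^2)$ for $0\leq k<N$, together with $N_a=k_b+k_c+1$ and $k_a+N_a=J+1$. This proves \eqref{der} with the constants \eqref{kappa}.

\section{Lower-point examples}
\label{a:ex}

\subsection{One point on the torus}

Take one vertex with a self-loop of weight $h$, labelled $1,2$, and a leg of weight $\Delta$ at the point $z$. Let the holonomy act as $u\to tu$. The marking consists of the points $tz$, $z/t$ and $z$. Hence $q=t/(1+t)^2$, and the leg has $\ell=\pm(1+t)/(z(1-t))$. The graph function is
\be
F=\sum_{m\geq0}\frac{(2h-\Delta)_{2m}}{m!\,(2h)_m}\,q^m={}_2F_1\Big(h-\frac\Delta2,\,h-\frac\Delta2+\frac12;\,2h\,\Big|\,4q\Big)\,.
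\ee
A quadratic transformation gives the known torus block (see e.g. \cite{AM}),
\be
\Phi\doteq z^{-\Delta}\,t^h\,(1-t)^{-\Delta}\,{}_2F_1(2h-\Delta,1-\Delta;2h\,|\,t)\,.
\ee
For $\Delta=0$ and $\eta=0$ on the leg, \eqref{omega} gives $\omega_C=q^{2j+1}$. After multiplication by $q^{-j}$, the right-hand side of \eqref{weyl} is $(t^{-j}-t^{j+1})/(1-t)$. This is the Weyl character formula.

\subsection{Three points in AdS$_3$}

Here $\Gamma\#\Gamma'$ is the theta graph, and we label both vertices alike. The points $[p_1],[p_3]$ are the fixed points of $M(x_1)^{-1}M(x_3)$, and they determine the rest of the marking. For large $\rho_a$ the marked points tend to $z_a$ and $\bar z_a$, and $q_a=O(e^{-2\rho_a})$. The points $[B]$ can be moved from infinity to their marked positions while staying away from $z_a$ and $\bar z_a$, so the frame remains separating. Propositions \ref{p:series} and \ref{p:ads3} give
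\be
\cV(x_1,x_2,x_3)\doteq\sum_{m_1,m_2,m_3\geq0}R(m_1,m_2,m_3)^2\,\prod_{a=1}^3\frac{m_a!\;q_a^{h_a+m_a}}{(2h_a)_{m_a}}\,.
\ee
In the coordinates $X_1=u$, $X_2=1-u$, $X_3=1/u$, the three gluing maps are $uu'=q_1$, $(1-u)(1-u')=q_2$ and $q_3uu'=1$. Comparing their relative traces with \eqref{dist}, we find
\be
\begin{gathered}
4\cosh^2d_{12}=\frac{(1-q_1-q_2)^2}{q_1q_2}\,,\qquad4\cosh^2d_{13}=\frac{(1+q_1q_3)^2}{q_1q_3}\,,\\
4\cosh^2d_{23}=\frac{(1-q_3+q_2q_3)^2}{q_2q_3}\,.
\end{gathered}
\ee
These relations express the moduli of the genus-two block through the sides of the bulk triangle.

\end{document}
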